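\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Scattering lengths and eigenfunctions of convex plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grieser and Jerison showed that the low Dirichlet eigenvalues of an $N\times1$ rectangle with a fixed Lipschitz end agree, up to $O(N^{-5})$, with those of a rectangle of length $N+a$, where $a$ is the scattering length of the end. We prove this for rough ends, with explicit constants and uniformly in the eigenvalue index, and we extend it to all convex plane domains. If the domain has width one and effective length $L$, its height function and the scattering lengths of its two ends determine the low eigenvalues up to $O(L^{-5})$, the nodal lines up to $O(L^{-2})$, and the maximum of the ground state up to $O(L^{-1})$. Each of these errors is attained.
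\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi:(0,1)\to[0,\infty)$ be bounded and lower semicontinuous, and for $0\le N\le\infty$ put
\[
\Omega_N=\{(x,y):0<y<1,\ -\phi(y)<x<N\}.
\]
We write $\mu_m$ for the $m$th Dirichlet eigenvalue of a domain and $u_m$ for a corresponding eigenfunction. For Lipschitz $\phi$, Grieser and Jerison \cite{GJ3} proved that
\begin{equation}\label{GJ}
\mu_m(\Omega_N)=\pi^2+\frac{m^2\pi^2}{(N+a(\phi))^2}+O(N^{-5}),
\end{equation}
with a constant depending on $m$ and $\max\phi$, and they gave matching asymptotics for $u_m$. Our aim is to make this uniform in the domain, and then to remove the assumption that the domain has a straight part.

We define the \emph{scattering length} by
\begin{equation}\label{defa}
a(\phi)=\sup_{0\ne u\in C_c^\infty(\Omega_\infty)}
\frac{2\bigl(\int_0^1u(0,y)\sin\pi y\,dy\bigr)^2}{\iint(|\nabla u|^2-\pi^2u^2)}.
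\end{equation}
For Lipschitz $\phi$ this is the number in \eqref{GJ}, see Section \ref{secinf}. The first theorem concerns the domains $\Omega_N$.

\begin{theorem}\label{T1}
Let $0<N<\infty$ and $m\ge1$. Put $a=a(\phi)$, $\kappa=m\pi/(N+a)$ and $\ell^2=8a^2+\pi^{-2}$. Then
\begin{equation}\label{upper}
\mu_m(\Omega_N)\le\pi^2+\kappa^2 .
\end{equation}
If $2\kappa^2\ell^2\le1$, then $\mu_m(\Omega_N)$ is simple and
\begin{equation}\label{lower}
\mu_m(\Omega_N)\ge\pi^2+\kappa^2-\frac{4\pi^4a\ell^2m^4}{(N+a)^5}.
\end{equation}
In this case a suitable multiple of $u_m$ satisfies $|u_m|\le C\kappa(1+a+x_+)$, and for $1\le x\le N$
\begin{equation}\label{ef1}
\bigl|D^\alpha\bigl(u_m-\sin\kappa(x+a)\,\sin\pi y\bigr)\bigr|\le C_\alpha\bigl(a\ell^2\kappa^3+\sqrt a\,\kappa e^{-\pi x}\bigr).
\end{equation}
The constants $C$, $C_\alpha$ do not depend on $\phi$, $N$ or $m$.
\end{theorem}

This contains Theorem 1 of \cite{GJ3}. The end enters only through $a$, the index may be as large as a fixed multiple of $(N+a)/(1+a)$, and the error has a sign for every $m$ and $N$.

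Now let $\Omega$ be any bounded convex plane domain. Rotate and dilate it so that its minimal width is one and is attained in the $y$ direction. Then $\overline\Omega$ contains a vertical chord of length one, and after a translation
\begin{equation}\label{convex}
\Omega=\{(x,y):0<y<1,\ -\phi_-(y)<x<\phi_+(y)\}
\end{equation}
with $\phi_\pm\ge0$ concave. Let $I$ be the projection of $\Omega$ to the $x$ axis and $(b(x),b(x)+h(x))$ the section over $x\in I$. Put
\[
V=\pi^2(h^{-2}-1),\qquad a_\pm=a(\phi_\pm),\qquad L=a_-+a_+ .
\]
For $\Omega_N$ we have $L=N+a(\phi)$. In general $L\le|I|\le C(1+L)^3$, and $L$, when large, is comparable to the length scale introduced by Jerison \cite{J}; see \eqref{geom}.

Jerison \cite{J} and Grieser and Jerison \cite{GJ2} compared the Laplacian on $\Omega$ with $-d^2/dx^2+\pi^2/h^2$ on $I$. This operator locates the nodal line of $u_2$ and the maximum of $u_1$ up to $O(1)$, and the corresponding eigenvalue error is $O(L^{-3})$. By \cite{GJ3}, no better estimates are possible in terms of $h$ alone.

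We keep the operator and shorten the interval. Solve $F''=VF$ to the left from the data $F(0)=a_-$, $F'(0)=1$, and to the right from the data $F(0)=a_+$, $F'(0)=-1$. These two solutions have zeros $p_-\le0\le p_+$ in $\overline I$ (Lemma \ref{LU}). Let $\nu_m$ and $\psi_m$ be the eigenvalues and eigenfunctions of
\begin{equation}\label{op}
-\frac{d^2}{dx^2}+\frac{\pi^2}{h(x)^2}\quad\text{on }(p_-,p_+),\qquad \psi(p_\pm)=0,
\end{equation}
with $\max|\psi_m|=1$. Our main theorem is the following.

\begin{theorem}\label{T2}
For each $m\ge1$ and $\eps>0$ there is $C$ such that the following hold for every convex domain \eqref{convex} with $L\ge C$.
\begin{enumerate}
\item[(a)] The eigenvalue $\mu_m(\Omega)$ is simple, and $|\mu_m(\Omega)-\nu_m|\le CL^{-5}$.
\item[(b)] For $x$ in the convex hull of $\{|\psi_m|\ge\eps\}$, a suitable multiple of $u_m$ satisfies
\[
\Bigl|u_m(x,y)-\frac{\psi_m(x)}{\sqrt{h(x)}}\sin\frac{\pi(y-b(x))}{h(x)}\Bigr|\le CL^{-3}.
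\]
\item[(c)] If $(x,y)\in\Omega$ and $u_m(x,y)=0$, then $x$ is within $CL^{-2}$ of an interior zero of $\psi_m$. Every interior zero of $\psi_m$ arises in this way.
\item[(d)] If $|u_1|$ is maximal at $(x,y)$, then $x$ is within $CL^{-1}$ of the maximum point of $|\psi_1|$.
\end{enumerate}
\end{theorem}

So the bounded error in \cite{J,GJ2} is accounted for by one number at each end, and every convex domain obeys the estimates that \cite{GJ3} obtains for $\Omega_N$. The exponents are the right ones.

\begin{theorem}\label{T3}
For every nonconstant Lipschitz $\phi$, the error in \eqref{GJ} is of exact order $N^{-5}$. The bounds in Theorem \ref{T2}(a), (c), (d) cannot be replaced by $o(L^{-5})$, $o(L^{-2})$, $o(L^{-1})$, respectively.
\end{theorem}

Section \ref{secinf} constructs the solution $U$ of $(\Delta+\pi^2)U=0$ on $\Omega_\infty$, and Section \ref{secneck} proves Theorem \ref{T1} by variational arguments. A convex end may vary on many scales at once, so no fixed limit problem is available for Theorem \ref{T2}. In Section \ref{secend} we measure all these scales by one solution of a Riccati equation. In Section \ref{secev} we pair an eigenfunction of $\Omega$ with a modulation of $U$ and obtain (a). Parts (b)--(d) are proved in Section \ref{secloc}, and Theorem \ref{T3} in Section \ref{secsharp}.

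For fixed piecewise smooth ends, Grieser \cite{G} expresses all eigenvalues below the second threshold through the scattering matrix, with exponentially small errors; see also \cite{MV}. The constants there depend on the end. Complete or leading asymptotics are known for one-parameter families obtained by flattening a fixed profile \cite{BF,FS}. The width of the nodal line, as opposed to its position, is estimated in \cite{GJ1} for convex domains and in \cite{BCM} for perturbed rectangles. For the Neumann problem on thin convex domains, a uniform comparison with sharp order was obtained recently by Hu \cite{Hu}. We take the decomposition into the lowest mode of each section and a remainder from \cite{J,GJ1,GJ2}. The differential inequality in Lemma \ref{slice} goes back to Carleman, and \eqref{defa} is modeled on the variational definition of the scattering length of a potential \cite[Appendix C]{LSSY}.

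\section{The threshold solution on the infinite domain}\label{secinf}

All functions are real, and functions in $H^1_0$ are extended by zero to the strip $\R\times(0,1)$. The symbols $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(0,1)$ in the variable $y$, so their values are functions of $x$. Let $\sigma_k=\sqrt2\sin k\pi y$ and $\sigma=\sigma_1$. Write $u=f\sigma+u^\perp$ with $f=\ip u\sigma$. Then
\begin{equation}\label{Q}
\begin{gathered}
Q(u):=\iint(|\nabla u|^2-\pi^2u^2)=\int f'^2+Q(u^\perp),\\
Q(u^\perp)\ge\int\bigl(\|u^\perp_x\|^2+\tfrac34\|u_y^\perp\|^2\bigr)\ge\int\bigl(\|u^\perp_x\|^2+3\pi^2\|u^\perp\|^2\bigr).
\end{gathered}
\end{equation}
Since $f(0)=\iint_{\Omega_0}u_x\sigma$ and $Q(u)\ge\iint u_x^2$, the Cauchy--Schwarz inequality gives
\[
0\le a(\phi)\le2\int_0^1\phi(y)\sin^2\pi y\,dy .
\]
Thus the first variation of $a$ found in \cite{GJ3} is also a global upper bound.

Let $\mathcal H$ be the completion of $C_c^\infty(\Omega_\infty)$ in the norm $Q^{1/2}$. It contains $\varphi(x)\sigma$ whenever $\varphi=0$ for $x\le0$ and $\varphi'\in L^2$. We may therefore replace $f$ by the constant $f(0)$ on $x>0$, and \eqref{defa} improves to
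\begin{equation}\label{Q0}
f(0)^2\le aQ_0(u),\qquad Q_0(u):=\int_{-\infty}^0f'^2+Q(u^\perp).
\end{equation}

\begin{proposition}\label{PU}
There is a solution of $(\Delta+\pi^2)U=0$ on $\Omega_\infty$ such that $\eta(x)U\in H_0^1(\Omega_\infty)$ for all $\eta\in C_c^\infty(\R)$, $Q(U^\perp)\le a$, and
\begin{equation}\label{Uform}
U=(x+a)\sigma+\sum_{k\ge2}c_ke^{-\pi\sqrt{k^2-1}\,x}\sigma_k\qquad(x\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Let $v\in\mathcal H$ represent the functional $u\mapsto f(0)$. By \eqref{defa}, $Q(v)=\ip v\sigma(0)=a$. Testing with the functions $\varphi(x)\sigma$ shows that $\ip v\sigma=a$ for $x\ge0$. Put $U=v+x_+\sigma$. For $u\in C_c^\infty(\Omega_\infty)$ we have $Q(U,u)=f(0)+\int_0^\infty f'=0$. Since $U^\perp=v^\perp\in H^1$, separation of variables gives \eqref{Uform}.
\end{proof}

For Lipschitz $\phi$, the function $U/\sqrt2$ is the unique solution used in \cite{GJ3} to define $a(\phi)$, so the two definitions agree. If $\phi$ is Lipschitz or concave and $U^\perp=0$ on $x>0$, then $U=(x+a)\sigma$ throughout $\Omega_\infty$ by analyticity, and hence $\phi\equiv a$.

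\begin{lemma}\label{slice}
Let $u$ solve $(\Delta+\pi^2+\lambda)u=0$, with Dirichlet conditions, on an open subset of the strip, and let $\chi=\|u\|$. On any interval where $\|u_y\|^2\ge(\pi^2+V)\chi^2$ with $V$ locally bounded, we have in the sense of distributions
\[
\tfrac12(\chi^2)''\ge\|u_x\|^2+(V-\lambda)\chi^2,\qquad \chi''\ge(V-\lambda)\chi .
\]
\end{lemma}

\begin{proof}
Testing with $\eta(x)u$ gives $\frac12(\chi^2)''=\|u_x\|^2+\|u_y\|^2-(\pi^2+\lambda)\chi^2$. For $\chi_\delta=(\chi^2+\delta)^{1/2}$ we have $|\chi_\delta'|\le\|u_x\|$, so $\chi_\delta\chi_\delta''\ge(V-\lambda)\chi^2$. Divide by $\chi_\delta$ and let $\delta\to0$.
\end{proof}

One may always take $V=0$. In particular $\|U\|$ is convex and nondecreasing on $\R$.

\section{Domains with a straight part}\label{secneck}

In this section we prove Theorem \ref{T1}. Write $\mu_m(\Omega_N)=\pi^2+k^2$ with $k>0$.

\subsection{The upper bound}
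Let $\chi=\|U\|$, $c_0=\chi(N)$ and $c_1=\chi'(N)$. By \eqref{Uform}, $c_0\ge N+a$ and $c_0c_1\le N+a$, so $c_0/c_1\ge N+a$. The substitution $t=\int_x^N\chi^{-2}$ maps $\{x\le N:\chi>0\}$ onto $[0,\infty)$, and $\frac d{dt}\chi^{-1}=\chi'\le c_1$. For $H\in C_c^\infty(0,\infty)$ put $u=H(t(x))U\in H^1_0(\Omega_N)$. Testing the equation for $U$ with $H^2U$ gives
\[
Q(u)=\int_0^\infty H'^2\,dt,\qquad
\iint u^2=\int_0^\infty\chi^4H^2\,dt\ge\int_0^\infty\frac{H^2\,dt}{(c_0^{-1}+c_1t)^4}.
\]
Now make the same substitution with $\chi$ replaced by its tangent line $\chi_0=c_0+c_1(x-N)$. It turns the first and last integrals into $\int\varphi'^2$ and $\int\varphi^2$, where $\varphi=\chi_0H$ is an arbitrary test function on an interval of length $c_0/c_1$. By the min--max principle $k\le m\pi c_1/c_0\le\kappa$, which is \eqref{upper}.

\subsection{The lower bound}

\begin{lemma}\label{poinc}
For $u\in H_0^1(\Omega_\infty)$ we have $\int_{-\infty}^0f^2+\int\|u^\perp\|^2\le\ell^2Q_0(u)$.
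\end{lemma}

\begin{proof}
For $t\le0$ the translate $u(x+t,y)$ is again in $H_0^1(\Omega_\infty)$. Hence
\begin{equation}\label{ft}
f(t)^2\le aQ_0(u)\qquad(t\le0).
\end{equation}
This settles the case $a=0$. Otherwise apply \eqref{Q0} to $e^{-|x|/s}u(x+t,y)$ and integrate over $t<0$. With $A=\int_{-\infty}^0f^2$ and $B=\int\|u^\perp\|^2$ this gives
\[
A\le a\Bigl(s\int_{-\infty}^0f'^2+\frac As+2sQ(u^\perp)+\frac{2B}s\Bigr).
\]
Taking $s=2a$ we get $A\le8a^2Q_0(u)+2B$. Finally $3B\le\pi^{-2}Q_0(u)$ by \eqref{Q}.
\end{proof}

Assume $2\kappa^2\ell^2\le1$, and put $a'=a/(1-k^2\ell^2)\le a(1+2\kappa^2\ell^2)$. If $u$ is in the span of $u_1,\dots,u_m$, then
\begin{equation}\label{span}
0\ge Q(u)-k^2\iint u^2\ge\int_0^N(f'^2-k^2f^2)+(1-k^2\ell^2)Q_0(u).
\end{equation}
In particular $u=0$ if $f=0$ on $[0,N]$. Let $\bar f$ equal $f$ on $[0,N]$ and be linear on $[-a',0]$ with $\bar f(-a')=0$. By \eqref{Q0}, the last term of \eqref{span} is at least $\int_{-a'}^0\bar f'^2$. Thus $\int(\bar f'^2-k^2\bar f^2)\le0$ on an $m$-dimensional subspace of $H^1_0(-a',N)$. It follows that $k\ge m\pi/(N+a')$, so
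\begin{equation}\label{kk}
0\le\kappa-k\le\frac{2a\ell^2\kappa^3}{N+a}.
\end{equation}
This implies \eqref{lower}.

\subsection{The eigenfunction}
For an eigenfunction $u$ with eigenvalue $\mu_m$, the function $f$ is a multiple of $\sin k(N-x)$ on $[0,N]$. We saw that it determines $u$, so $\mu_m$ is simple. Normalize by $f\sigma=(-1)^{m+1}\sin k(N-x)\sin\pi y$. Then \eqref{span} and \eqref{Q0} give
\[
\tfrac12Q_0(u)\le f(0)f'(0)\le k\sqrt{aQ_0(u)},
\]
so $Q_0(u)\le4ak^2$ and $\|u^\perp\|\le2\sqrt a\,k$ for all $x$.

On $[0,N]$, the $j$th Fourier coefficient of $u^\perp$ is a multiple of $\sinh\tau_j(N-x)$, where $\tau_j^2=(j^2-1)\pi^2-k^2\ge(j^2-\frac32)\pi^2$. Hence $|D^\alpha u^\perp|\le C_\alpha\sqrt a\,\kappa e^{-\pi x}$ for $x\ge1$. Together with \eqref{kk} and the identity $\sin\kappa(x+a)=(-1)^{m+1}\sin\kappa(N-x)$, this proves \eqref{ef1}. By \eqref{ft} we also have $\|u\|\le C\kappa(1+a+x_+)$. The pointwise bound follows from the local maximum principle, because $\Delta|u|\ge-2\pi^2|u|$ in the plane. \qed

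\section{Convex ends}\label{secend}

Here $\phi$ is concave and all constants are absolute. Put $\alpha=-\sup\phi$, and let $b,h,V$ refer to the sections of $\Omega_\infty$ over $(\alpha,\infty)$. Then $|b'|\le h'$, and $V$ is convex, nonincreasing, and zero for $x\ge0$.

\subsection{The local length scale}
For $\alpha<q\le0$ let $F_q$ solve $F''=VF$, with $F_q(q)=0$ and $F_q'=1$ on $[0,\infty)$. The quotient $R_q=F_q/F_q'$ satisfies $R_q'=1-VR_q^2$. Where $VR_q^2>1$, both $V$ and $R_q$ are nonincreasing, so $VR_q^2$ can never rise above one. Hence $0\le R_q'\le1$.

As $q\downarrow\alpha$, the $R_q$ increase to a solution $R=R_\alpha\le x-\alpha$ of the same Riccati equation. Put $\bar a=R(0)$, and define $G=F_\alpha$ by $G'/G=1/R$, $G(0)=\bar a$. (If $\phi\equiv0$, take $R=G=x$.) Then $G''=VG$, $0<G'\le1$, and $R=G=x+\bar a$ for $x\ge0$. Moreover
\begin{equation}\label{R}
0\le R'\le1,\qquad V\le R^{-2},\qquad 2\pi^2|h'|\le|V'|\le8R^{-3}.
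\end{equation}
The last inequality follows from convexity, since $V(x-R/2)\le4R^{-2}$.

Define a nonincreasing weight $\gamma\ge1$, a majorant $M$ and a point $z$ by
\[
\gamma=(G')^{-1/16}=(R/G)^{1/16},\qquad M=\gamma G\le R,\qquad R(z)G(z)=16.
\]
We have $R^2\ge RG$ and $(\log RG)'\ge1/R$. Therefore
\begin{equation}\label{right}
R\ge4\text{ and }\gamma\le R^{1/8}\text{ on }[z,\infty),\qquad \int_z^\infty R^{-1-\theta}\le\frac2\theta\quad(\theta>0).
\end{equation}
Since $tG^t=R\,(G^t)'$ and $G(z)\le4$, we also have, for $s\ge0$ and $t>0$,
\begin{equation}\label{left}
\int_\alpha^xR^sG^t\le t^{-1}R(x)^{s+1}G(x)^t,\qquad (RM^2)(z)=16^{9/8}G(z)^{3/4}\le C.
\end{equation}

\begin{lemma}\label{comp}
Let $\alpha\le q\le0$, $x_1>q$ and $0\le\lambda\le(4R(x_1))^{-2}$. Put $Y=F_q\exp\int_x^{x_1}\lambda R_q$. If $\chi\ge0$ is continuous on $[q,x_1]$, $\chi(q)=0$ and $\chi''\ge(V-\lambda)\chi$, then $\chi/Y$ is nondecreasing on $(q,x_1]$. Furthermore $\exp\int_x^{x_1}\lambda R\le2\gamma(x)$ for $x\le x_1$.
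\end{lemma}

\begin{proof}
We compute $Y''/Y=V-\lambda R_q'-2\lambda+\lambda^2R_q^2\le V-\lambda$. So $\chi'Y-\chi Y'$ is nondecreasing. Suppose it is negative somewhere. Since $Y'$ is bounded and $\chi(q)=0$, we then have $\chi'<0$ near $q$, which is impossible. For the last claim, write $\lambda R=\lambda RR'+\lambda R^2(\log G')'$ and use $\lambda R^2\le\frac1{16}$.
\end{proof}

Where $h\ge\frac12$, let $E=h^{-1/2}\sigma((y-b)/h)$ be the lowest mode of the section, extended by zero. It satisfies $\|E\|=1$, $\ip E{E_x}=0$ and $\|E_x\|\le C|h'|$. Consequently
\begin{equation}\label{QE}
Q(\varphi(x)E)=\int\bigl(\varphi'^2+(V+\|E_x\|^2)\varphi^2\bigr).
\end{equation}

\begin{lemma}\label{LU}
The quotient $\|U\|/G$ is nondecreasing and at most one, and
\[
\int_\alpha^x\|U_x\|^2\le3G(x)^2/R(x),\qquad \bar a-C\le a\le\bar a .
\]
There is a unique $p\in[\alpha,0]$ with $F_p(0)=a$, and $V$ is bounded on $(p,\infty)$. On this interval $F:=F_p$ satisfies $F\le G$, $G'\le F'\le1$ and $F/F'\le R$.
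\end{lemma}

\begin{proof}
Let $\chi=\|U\|$. Lemmas \ref{slice} and \ref{comp} with $\lambda=0$ show that $\chi/G$ is nondecreasing, and it tends to one by \eqref{Uform}. In particular $a\le\bar a$. Equality forces $U^\perp=0$ on $x>0$, so it holds only for constant $\phi$, where $V=0$.

By Lemma \ref{slice}, $\int_\alpha^x\|U_x\|^2\le\chi\chi'$. By convexity, $\chi'(x)\le G(x+R)/R\le3G(x)/R$.

To bound $a$ from below we may assume $\bar a>4$, so that $z<0$. Take $u=(G-G(z))_+E$ for $x\le0$, continued independently of $x$ for $x>0$. Then $f(0)\ge\bar a-4$. By \eqref{QE}, \eqref{R} and \eqref{right}, $Q(u)\le GG'(0)+C\int_z^0R^{-4}\le\bar a+C$. Hence $a\ge\bar a-C$.

The number $F_q(0)=R_q(0)$ decreases strictly and continuously from $\bar a$ to $0$, which gives $p$. Finally, $G-F$ solves the differential equation with Cauchy data $(\bar a-a,0)$ at $0$. It is therefore nonnegative and nonincreasing.
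\end{proof}

\subsection{Approximate separation of variables}
This subsection applies to $\Omega_\infty$ and also to the domains \eqref{convex}. Let $u$ solve $(\Delta+\pi^2+\lambda)u=0$ with Dirichlet conditions, where $0\le\lambda\le\pi^2$. Where $h\ge\frac12$, put
\[
f=\ip uE,\qquad P=\ip{u_x}E,\qquad v=u-fE,\qquad w=u_x-PE.
\]
Where $h=1$, this $f$ agrees with the earlier one. Differentiating $f$, and testing the equation with $\eta(x)E$, we find
\begin{equation}\label{sys}
f'=P+\ip v{E_x},\qquad P'=(V-\lambda)f+\ip w{E_x}.
\end{equation}
We measure the remainder by
\[
[u]_t=\sup_{|x-t|\le1}\|v\|+\Bigl(\int_{t-1}^{t+1}\bigl(\|w\|^2+\|v_y\|^2\bigr)\Bigr)^{1/2}.
\]

\begin{lemma}\label{adi}
Let $s\ge2$. If $h\ge\frac12$, $|h'|\le\delta$ and $\|u\|\le A$ for $|x-t|\le s$, then $[u]_t\le CA(\delta+e^{-s/2})$.
\end{lemma}

\begin{proof}
Let $\eta=(e^{-|x-t|}-e^{-s})_+$. Test the equation with $\eta^2v$, and use $v_x=w-fE_x-\ip v{E_x}E$. This gives
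\begin{multline*}
\int\eta^2\bigl(\|w\|^2+\|v_y\|^2-(\pi^2+\lambda)\|v\|^2\bigr)\\
=\int\eta^2\bigl(P\ip v{E_x}+f\ip w{E_x}\bigr)-2\int\eta\eta'\ip wv .
\end{multline*}
Since $\|v_y\|\ge2\pi\|v\|$, the left side is at least $\int\eta^2(\|w\|^2+\frac14\|v_y\|^2+\pi^2\|v\|^2)$. On the right we have $|\eta'|\le\eta+e^{-s}$. Also $\int\eta^2(P^2+f^2)\le CA^2$, as one sees by testing with $\eta^2u$. Absorbing terms, we get
\[
\int\eta^2\bigl(\|w\|^2+\|v_y\|^2\bigr)\le CA^2(\delta^2+se^{-2s}).
\]
The bound on $\sup\|v\|$ follows from $(\|v\|^2)'=2\ip{w-fE_x}v$.
\end{proof}

We write $f_U,P_U,v_U,w_U$ for these quantities when $u=U$. Taking $s=R(t)/2$ and using \eqref{R} and $\|U\|\le R$, we obtain
\begin{equation}\label{Uadi}
[U]_t\le CR(t)^{-2}\qquad(t\ge z).
\end{equation}
Combine this with \eqref{Uform}, using $Q(U^\perp)\le a$ instead if $\bar a<4$. The result is
\begin{equation}\label{Uperp}
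\|U^\perp\|_{H^1((t,t+1)\times(0,1))}\le C(1+\bar a)^{-2}e^{-t}\qquad(t\ge0).
\end{equation}

The choice of $p$ enters through the Wronskian $S=F'f_U-FP_U$. It makes $S(0)=0$, and \eqref{sys} gives $S'=F'\ip{v_U}{E_x}-F\ip{w_U}{E_x}$. Sum \eqref{Uadi} over unit intervals and use \eqref{R} and \eqref{right}. For $\max(p,z)\le x\le0$ this yields
\begin{equation}\label{S}
|S(x)|\le C\int_x^\infty R^{-4}\le CR(x)^{-5/2}.
\end{equation}

\section{Eigenvalues of convex domains}\label{secev}

We now prove Theorem \ref{T2}(a). In this section and the next, $L$ is large. Constants depend on $m$, and also on $\eps$ in statements about the intervals $I_\eps$ defined below.

\subsection{Preliminary estimates}
We attach the subscript $-$ to the objects of Section \ref{secend} for $\phi_-$, and the subscript $+$ to the mirror images of those for $\phi_+$. We extend $R_\pm$ and $M_\pm$ by zero beyond the respective ends. The symbols $h,b,V,E$ now refer to $\Omega$, so $V=V_-+V_+$. The function
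\[
r=\min(R_-,R_+)
\]
is $1$-Lipschitz, and $V\le r^{-2}$, $|h'|\le r^{-3}$.

Suppose for instance that $a_+\ge L/2$. Then $p_+\ge L/2$, and
\begin{equation}\label{geom}
V\le16L^{-2}\text{ on }[0,L/4],\qquad V(x)\ge\frac{|x|}{32L^3}\ \text{ for }x\in I,\ |x|\ge4L.
\end{equation}
The first bound follows from \eqref{R}. For the second, $\bar a_\pm\le2L$ forces $|R_\pm'|\le\frac12$, and hence $V\ge(8L^2)^{-1}$, somewhere between $0$ and $\pm4L$. Now use convexity. (Concavity of $h$ then gives $|I|\le CL^3$. For small $L$ the same argument applies with $L+C$ in place of $L$.)

Put $\lambda_j=\nu_j-\pi^2$. By \eqref{geom} and domain comparison, there is $\Lambda=\Lambda(m)\ge1$ such that $\lambda_j$ and $\mu_j-\pi^2$ lie in $(0,\frac12\Lambda L^{-2})$ for $j\le m+2$.

For small $\eps>0$ let $I_\eps$ be the interval $\{r\ge\eps L\}$, and let $\hat I_\eps$ be the convex hull of $I_\eps\cup\{0\}$. By \eqref{R} and \eqref{geom},
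\begin{equation}\label{bulk}
|\hat I_\eps|\le CL,\qquad V\le CL^{-2}\text{ and }|h'|+|V'|\le CL^{-3}\text{ on }\hat I_\eps .
\end{equation}
On such an interval, Gronwall's inequality shows that $|\varphi|/L+|\varphi'|$ varies by a bounded factor for every solution of $\varphi''=(V-\lambda)\varphi$ with $|\lambda|\le\Lambda L^{-2}$.

At the point where $R_-=\eps L$ we have $G_-,F_-\ge cL$. This is clear if the point is nonnegative. Otherwise apply the preceding remark to $G_-$ and to $G_--F_-$, whose Cauchy data at $0$ are $(O(1),0)$. In particular $I_\eps\subset(p_-,p_+)$. We let $x_1$ be this point for $\eps=\eps_0:=(4\sqrt\Lambda)^{-1}$.

\begin{lemma}\label{growth}
Let $\chi\ge0$ be continuous on $\overline I$ and zero at the endpoints, with $\max\chi=L$. Suppose $\chi''\ge(V-\lambda)\chi$, where $0\le\lambda\le\Lambda L^{-2}$. Then
\[
\chi\le C\min(M_-,M_+)\le Cr,\qquad \int\chi^2\le CL^3,\qquad \int_{I\setminus I_\eps}\chi^2\le C\eps^3L^3,
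\]
with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
For $x\le x_1$, Lemma \ref{comp} gives $\chi\le2LM_-/G_-(x_1)$. For $x\ge x_1$ we have $M_-\ge cL$. The right end is symmetric, and the integral bounds follow from \eqref{left}.
\end{proof}

Let $u$ be an eigenfunction with eigenvalue $\mu=\pi^2+\lambda\le\mu_{m+1}$, normalized by $\max_x\|u\|=L$. Lemma \ref{growth} applies to $\|u\|$. By the Caccioppoli inequality and the local maximum principle,
\begin{equation}\label{uloc}
\|u\|_{H^1(\Omega\cap\{|x-t|<1\})}+\sup_y|u(t,y)|\le C(1+r(t)).
\end{equation}
Lemma \ref{adi} with $s=r(t)/2$ gives
\begin{equation}\label{uadi}
[u]_t\le Cr(t)^{-2}\qquad\text{if }r(t)\ge4 .
\end{equation}
So wherever $h\ge\frac12$, both $\|v\|$ and the local $L^2$ norm of $w$ are at most $C(1+r)^{-2}$.

\subsection{The Wronskian estimate}
Let $\psi_\pm$ solve $\psi''=(V_\pm-\lambda)\psi$ with $\psi_\pm(p_\pm)=0$, normalized by
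\[
(\psi_\pm(0)/L,\ \psi_\pm'(0))=(\sin\theta_\pm,\ \cos\theta_\pm).
\]
The next proposition is the main step of the proof.

\begin{proposition}\label{PW}
$|P(0)\psi_\pm(0)-f(0)\psi_\pm'(0)|\le CL^{-2}$.
\end{proposition}

\begin{proof}
We treat the left end and omit the subscript $-$. If $\phi\equiv0$, then $f(0)=\psi(0)=0$, so we exclude this case. Since the domains are convex, $u$ and $U$ are locally in $H^2$ up to the boundary \cite[Theorem 3.2.1.2]{Gv}. This justifies the uses of Green's formula below.

\emph{Step 1: the modulation.} Put $g=\psi/F$. Then $(F^2g')'=-\lambda F^2g$ and $g'(p)=0$. We claim that on $[p,0]$
\begin{equation}\label{g}
|g|\le C\gamma,\qquad |g'|\le CL^{-2}\gamma F/F'.
\end{equation}
Between $0$ and $x_1$ we have $|\psi|\le CL$ and $|\psi'|\le C$. As $F(x_1)\ge cL$, this gives $|g(x_1)|\le C$, and it gives \eqref{g} on $[x_1,0]$ if $x_1<0$. On $(p,x_1]$ apply Lemma \ref{comp} to $|\psi|$, with $q=p$. It shows that $g\ne0$ and $g'/g\ge-\lambda F/F'$. The equation for $g$ shows that $g'/g\le0$. Integrating, and using the last assertion of Lemma \ref{comp}, we obtain \eqref{g}.

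\emph{Step 2: Green's formula.} For $x\le0$ the flux $J=\ip{u_x}U-\ip u{U_x}$ equals $-\lambda\int_\alpha^x\ip uU$. Hence $B=gJ-g'\ip uU$ satisfies
\begin{equation}\label{B}
B(p)=-\lambda g(p)\int_\alpha^p\ip uU,\qquad B'=-2g'\Bigl\langle u,\ U_x-\frac{F'}FU\Bigr\rangle\ \text{ on }(p,0).
\end{equation}
At $x=0$, formula \eqref{Uform} and $F(0)=a$, $F'(0)=1$ give
\begin{equation}\label{B0}
B=P\psi-f\psi'+gT-g'\ip u{U^\perp},\qquad T:=\ip{u_x}{U^\perp}-\ip u{U_x^\perp}.
\end{equation}
By \eqref{g}, Lemma \ref{growth} and \eqref{Uperp}, the term $g'\ip u{U^\perp}$ is at most $CL^{-2}\bar a^2(1+\bar a)^{-2}$ in absolute value. It remains to show that $B(0)$ and $T$ are $O(L^{-2})$.

\emph{Step 3: the bound on $B(0)$.} We use $\|u\|\le C\gamma G$ throughout. For $x\le z$, Lemma \ref{LU} gives
\[
L^2|B'|\le C\bigl(\gamma^2RG\|U_x\|+M^2\bigr).
\]
By Cauchy--Schwarz, \eqref{left} and Lemma \ref{LU}, the integral of the right side over $(\alpha,z)$ is at most $C(RM^2)(z)\le C$.

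For $\max(p,z)\le x\le0$ we decompose
\[
\Bigl\langle u,\ U_x-\frac{F'}FU\Bigr\rangle=-\frac{fS}F+\Bigl\langle v,\ w_U-\frac{F'}Fv_U\Bigr\rangle .
\]
By \eqref{S} and $F'\ge G'=G/R$,
\[
L^2|B'|\le C\gamma^2R^{-3/2}+C\gamma\|v\|\bigl(R\|w_U\|+\|v_U\|\bigr).
\]
The first term is at most $CR^{-5/4}$. By \eqref{Uadi} and \eqref{uadi}, the integral of the second over a unit interval is at most $C(1+r)^{-2}\le C(R^{-2}+(1+|x|)^{-2})$. Both contributions are bounded by \eqref{right}.

Next, since $\|U\|/G$ is nondecreasing, \eqref{B} and \eqref{left} give
\[
L^2|B(p)|\le C\gamma^2RG\,\|U\|\,\big|_{x=p}.
\]
If $p\le z$, this is at most $C(RM^2)(z)$. If $p>z$, then $S(p)=F'(p)f_U(p)$. So \eqref{S} and \eqref{Uadi} give $\|U\|\le C(R^{-5/2}/G'+R^{-2})$ at $p$, and
\[
L^2|B(p)|\le C\bigl(\gamma^2R^{-1/2}+\gamma^2G'\bigr)\le C.
\]
Altogether $|B(0)|\le CL^{-2}$.

\emph{Step 4: the bound on $T$.} First let $D:=\bar a_+\ge4$. The map $\Phi(x,y)=(x,(y-b)/h)$ sends $\Omega\cap\{0<x<D/2\}$ onto a rectangle. It is the identity on $x=0$, and its Jacobian matrix is $\mathrm{Id}+O(D^{-2})$ by \eqref{R}. Let $\zeta=\min(1,(D/2-x)_+)$ and $\tilde u=u\circ\Phi^{-1}$.

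On $x>0$, test the equation for $u$ with $\zeta\,U^\perp\circ\Phi$ and the equation $(\Delta+\pi^2)U^\perp=0$ with $\zeta\tilde u$. The boundary terms at $x=0$ are the two terms of $T$. Change variables in the first identity and subtract. Since $\lambda\le CD^{-2}$, we get
\[
|T|\le C\iint_{0<x<D/2}\bigl(D^{-2}+|\zeta'|\bigr)\bigl(|\nabla\tilde u|+|\tilde u|\bigr)\bigl(|\nabla U^\perp|+|U^\perp|\bigr).
\]
Now use \eqref{uloc}, \eqref{Uperp} and $r(x)\le\min(\bar a_-,\bar a_+)+x$. This gives
\[
|T|\le C\,\frac{1+\min(\bar a_-,\bar a_+)}{\bar a_+^2\,(1+\bar a_-)^2}\le CL^{-2}.
\]

If $\bar a_+<4$, then $\bar a_-\ge L-4$. Near $x=0$, the $H^1$ norm of $u$ is $O(1)$ and that of $U^\perp$ is $O(L^{-2})$. Test the equation for $u$ on $-1<x<0$ with $(1+x)U^\perp(-x,(y-b)/h)$. Test the equation for $U^\perp$ on $0<x<1$ with $(1-x)u$. This shows that each term of $T$ is $O(L^{-2})$.
\end{proof}

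\subsection{Proof of Theorem \ref{T2}(a)}
The eigenvalues $\lambda_n$ are the values of $\lambda$ at which $\theta_--\theta_+\in\pi\mathbb Z$. Differentiating the equation for $\psi_\pm$ in $\lambda$ gives
\[
\frac{d\theta_-}{d\lambda}=\frac1L\int_{p_-}^0\psi_-^2,\qquad -\frac{d\theta_+}{d\lambda}=\frac1L\int_0^{p_+}\psi_+^2 .
\]
For $|\lambda|\le\Lambda L^{-2}$ the sum of these two quantities is at least $cL^2$, by \eqref{geom}. If also $\lambda\ge0$, it is at most $CL^2$, by \eqref{g} and \eqref{left}. In particular
\begin{equation}\label{gap}
\lambda_{j+1}-\lambda_j\ge cL^{-2}\qquad(j\le m+1).
\end{equation}

Let $X=(f/L,P)$. By \eqref{bulk} and \eqref{uadi}, the terms in \eqref{sys} containing $E_x$ have $L^1$ norm $O(L^{-3})$ on $\hat I_\eps$. So on $\hat I_\eps$ the vector $X$ differs by $O(L^{-3})$ from $(\varphi/L,\varphi')$, where $\varphi$ solves $\varphi''=(V-\lambda)\varphi$ with the same data at $0$. We have $|f|\le L$ everywhere. By Lemma \ref{growth}, $\|u\|=L$ at some point where $r\ge cL$. Hence $c\le|X(0)|\le C$.

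Proposition \ref{PW} now says that $X(0)$ makes an angle $O(L^{-3})$, modulo $\pi$, with both vectors $(\sin\theta_\pm,\cos\theta_\pm)$. Therefore $\theta_--\theta_+$ is within $CL^{-3}$ of $\pi\mathbb Z$. It follows that $|\lambda-\lambda_n|\le CL^{-5}$ for some $n$, and that $\theta_-(\lambda_n)=\theta_-(\lambda)+O(L^{-3})$. By Gronwall's inequality, a multiple $\psi$ of $\psi_n$ satisfies
\begin{equation}\label{close}
|f-\psi|\le CL^{-2},\qquad|P-\psi'|\le CL^{-3},\qquad c\le|\psi|/L+|\psi'|\le C\quad\text{on }\hat I_\eps .
\end{equation}

It remains to identify $n$. Choose orthogonal eigenfunctions $u_1,\dots,u_{m+1}$, and let $n(j)$ be the index found for $u_j$. The map $n$ is injective. Otherwise, by \eqref{close} and \eqref{uadi}, two of the $u_j$ would have scalar product at least $cL^3$ in absolute value over $I_\eps$, with $c$ independent of small $\eps$. The complement of $I_\eps$ contributes at most $C\eps^3L^3$ by Lemma \ref{growth}, and this contradicts orthogonality.

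Lemma \ref{growth} also applies to $L|\psi_i|$. It shows that $|\psi_i|$ is maximal at a point where $r\ge cL$, so that $\int\psi_i^2\ge cL$. It follows that every $\varphi$ in the span of $\psi_1,\dots,\psi_j$ satisfies
\[
\int_{I\setminus I_{2\eps}}\varphi^2\le C\eps^3\int\varphi^2 .
\]
Let $\zeta=\min(1,(r/(\eps L)-1)_+)$, so $|\zeta'|\le(\eps L)^{-1}$. The test functions $\zeta\varphi E$ and formula \eqref{QE} give
\[
\mu_j-\pi^2\le\lambda_j+C\sqrt\eps\,L^{-2}+C_\eps L^{-6},
\]
with $C$ independent of $\eps$. For small $\eps$ and large $L$, \eqref{gap} yields $n(j)\le j$. By injectivity $n(j)=j$. Thus $|\mu_j-\nu_j|\le CL^{-5}$ for $j\le m+1$, and $\mu_m$ is simple by \eqref{gap}. \qed

\section{Nodal set and maximum}\label{secloc}

Here we prove the remaining parts of Theorem \ref{T2}. Let $u=u_m$ and $\psi$ be as in \eqref{close}, and let $\mu=\mu_m$. By \eqref{close} and Lemma \ref{growth}, $\max|\psi|$ is comparable to $L$.

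\subsection{Pointwise estimates}
Fix $t\in I_\eps$. Let $\varphi$ solve the constant coefficient equation $\varphi''=(V(t)-\lambda)\varphi$ with the Cauchy data of $\psi$ at $t$. Then
\[
u^t(x,y)=\varphi(x)\,h(t)^{-1/2}\,\sigma\bigl((y-b(t))/h(t)\bigr)
\]
solves $(\Delta+\mu)u^t=0$ in the whole plane. By \eqref{bulk}, \eqref{uadi} and \eqref{close}, the difference $u-u^t$ is $O(L^{-2})$ in $L^2(\Omega\cap\{|x-t|<1\})$. It is $O(L^{-2})$ pointwise on the adjacent part of $\partial\Omega$. The local maximum principle and interior derivative estimates give
\begin{equation}\label{pt}
\begin{aligned}
|u-u^t|&\le CL^{-2}&&\text{in }\Omega\cap\{|x-t|\le\tfrac12\},\\
|u_x(t,y)-\psi'(t)E(t,y)|&\le CL^{-2}&&\text{for }\tfrac14\le y\le\tfrac34 .
\end{aligned}
\end{equation}
At $x=t$ we have $u^t=\psi E$. By Lemma \ref{growth}, the interval in (b) lies in $I_{c\eps}$. Dividing by $\sqrt2\max|\psi|$ proves (b).

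\subsection{The maximum}
Let $m=1$ and $u,\psi>0$. The set $\{V<\lambda_1\}$ is an interval. On it $\psi$ is strictly concave, and outside it $\psi$ is convex. So $\psi$ has a single critical point $x_0$. Let $u$ be maximal at $(x^*,y^*)$. By Lemma \ref{growth} and \eqref{uloc}, both $x_0$ and $x^*$ lie in $I_\eps$ for a fixed small $\eps$.

By symmetry we may assume $x_0\ge0$, so that $V\ge V(x_0)$ on $(x_0,p_+)$. Multiplying the equation by $\psi$ and integrating, we get
\[
(\lambda_1-V(x_0))\int_{x_0}^{p_+}\psi^2\ge\int_{x_0}^{p_+}\psi'^2\ge cL .
\]
The last step holds because $\psi\le Cr$ falls to half its maximum within distance $CL$. Thus $\lambda_1-V(x_0)\ge cL^{-2}$, and by \eqref{bulk}
\begin{equation}\label{conc}
\psi''\le-c/L\qquad\text{for }|x-x_0|\le cL .
\end{equation}

Compare $u(x^*,y^*)$ with the value of $u$ at the midpoint of the section over $x_0$. By \eqref{pt}, we get $\frac14\le y^*\le\frac34$ and $\psi(x^*)\ge\psi(x_0)-C/L$. Hence $|x^*-x_0|\le C$. Since $u_x(x^*,y^*)=0$, the second estimate in \eqref{pt} gives $|\psi'(x^*)|\le CL^{-2}$. Now (d) follows from \eqref{conc}.

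\subsection{The nodal set}
We use the boundary Harnack principle \cite{CFMS} in the following form. Let $w_1>0$ and $w_2\ge0$ solve a uniformly elliptic equation in divergence form in the part of a ball $B_s$ above a Lipschitz graph through its center, and let both vanish on the graph. Then $w_2/w_1\le C(w_2/w_1)(A)$ in $B_{cs}$, where $A$ is the point at height $s/2$ above the center. The constants depend only on the ellipticity and the Lipschitz constant. In small balls this applies to $\Delta+\mu$, after division by a positive solution $\cos\sqrt\mu\,(x-t)$.

\begin{lemma}\label{sign}
There is $K$ such that, if $t\in I_\eps$ and $\psi(t)\ge KL^{-2}$, then $u>0$ on the whole section of $\Omega$ over $t$.
\end{lemma}

\begin{proof}
Put $\rho_0=\frac1{50}$ and $d=\min(\psi(t),\rho_0)$. At distance at least $\rho_0$ from the endpoints of the section, the claim follows from \eqref{pt}.

Consider the lower endpoint; the upper one is treated in the same way. Choose Euclidean coordinates $(\xi,\eta)$ centered there, with $\Omega\subset\{\eta>0\}$, and let $\rho^2=\xi^2+\eta^2$. The axes are rotated by an angle $O(L^{-3})$. Therefore the exact solution
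\[
u^*=\varphi(t+\xi)\,h(t)^{-1/2}\sigma(\eta/h(t))
\]
also satisfies $|u-u^*|\le CL^{-2}$ in $\Omega\cap\{\rho\le\rho_0\}$. On $\partial\Omega$ we have $\eta\le CL^{-3}\rho$ in this region, so $|u^*|\le CL^{-3}\rho(\psi(t)+\rho)$ there.

For large $C_1$, the function $H=C_1L^{-2}(d^2+\xi^2+\eta-2\eta^2)$ thus dominates $|u-u^*|$ on the boundary of $\Omega\cap\{\rho<\rho_0\}$. It satisfies $(\Delta+\mu)H\le0$, and the maximum principle holds in a ball this small. Hence $|u-u^*|\le H$ inside.

For $|\xi|\le c_1d$, with $c_1$ small, we have $u^*\ge cd\eta$. If $K$ is large, it follows that
\[
u\ge\tfrac c2d\eta-CL^{-2}d^2\qquad(|\xi|\le c_1d,\ \rho\le\rho_0).
\]
This proves the claim for $\rho\ge CL^{-2}d$.

In $\Omega\cap\{\rho<c_1d\}$ write $u=w_1-w_2$, where $w_1,w_2$ are the solutions whose boundary values are the positive and negative parts of $u$. The last estimate gives $w_2\le CL^{-2}d^2$, and $w_1\ge cd^2$ at the point $(0,c_1d/2)$. By the boundary Harnack principle, $w_2/w_1\le CL^{-2}<1$ for $\rho\le cd$. This covers the remaining points.
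\end{proof}

Take $\eps=\eps_0/2$ and write $I_\eps=[t_-,t_+]$. By \eqref{close}, every point of $I_\eps$ with $|\psi|<KL^{-2}$ is within $CL^{-2}$ of an interior zero of $\psi$. Lemma \ref{sign}, applied to $\pm u$, proves the first assertion of (c) for $x\in I_\eps$. The second assertion follows because $u$ changes sign with $\psi$, once we know that all interior zeros of $\psi$ lie in $I_{\eps_0}$. This last fact follows from Lemma \ref{comp} applied to $|\psi|$.

In particular $u$ has a strict sign on the section over $t_-$, say $u>0$. The negative part of $u$ on $\{x<t_-\}$ solves the Dirichlet problem on $\{u<0,\ x<t_-\}$. By Lemmas \ref{slice} and \ref{comp}, its norm $\chi$ has $\chi/Y$ nondecreasing, while $\chi(t_-)=0$. So $\chi=0$, and $u>0$ for $x\le t_-$ by the strong maximum principle. The right end is symmetric. This completes the proof of Theorem \ref{T2}. \qed

\section{Sharpness}\label{secsharp}

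In this section we prove Theorem \ref{T3}.

\subsection{Eigenvalues and nodal lines}
Let $\phi$ be Lipschitz and nonconstant, and let $\chi=\|U\|$. The next term in \eqref{GJ} is computed in \cite[Section 3]{GJ3}. In our normalization it reads
\begin{equation}\label{next}
\mu_m(\Omega_N)=\pi^2+\kappa^2-\frac{2\pi^4m^4}{N^5}\int_\R\bigl(\chi^2-(x+a)_+^2\bigr)+O(N^{-6}).
\end{equation}
The function $\chi$ is convex and asymptotic to $x+a$, so $\chi\ge(x+a)_+$. The inequality is strict for $x\ge0$, because $U^\perp\ne0$. This proves the first assertion.

Now let $\phi$ also be concave. Then $\Omega_N$ has the form \eqref{convex}, with $p_+=N$. The solution of $\psi''=(V-k^2)\psi$ vanishing at $p_-$ satisfies
\[
\psi(0)/\psi'(0)=a+k^2\int_{p_-}^0F^2+O(k^4),
\]
as one sees from its Wronskian with $F$. Matching it with $\sin k(N-x)$ gives \eqref{next} for $\nu_m$, with $\chi$ replaced by $F$ (extended by zero).

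On $x\ge0$ the difference $\chi-F$ is positive and decreasing, by \eqref{Uform}. Since $(\chi-F)''\ge V(\chi-F)$, it remains so on $(p_-,0)$. Therefore
\[
\nu_m-\mu_m\sim2\pi^4m^4N^{-5}\int(\chi^2-F^2),\qquad\int(\chi^2-F^2)>0 .
\]
So (a) is sharp. The zero of $\psi_2$ is at $N-\pi(\nu_2-\pi^2)^{-1/2}$. By Section \ref{secneck}, $u_2(\cdot,\frac12)$ has a zero exponentially close to $N-\pi(\mu_2-\pi^2)^{-1/2}$. These points differ by at least $cN^{-2}$, so (c) is sharp.

\subsection{The maximum}
For small $\delta>0$ consider
\[
\Omega=\bigl\{-l<x<1/\delta,\ |y-\tfrac12|<\tfrac12(1-\delta x_+)\bigr\}.
\]
Here $p_-=-l$, and $p_+$ does not depend on $l$. Fix a large number $t_0$. The maximum point of $\psi_1$ depends continuously on $l$. It lies to the right of $-t_0$ for $l\le t_0$, and it tends to $-\infty$ as $l\to\infty$. So we may choose $l$ such that it equals $-t_0$.

As $\delta\to0$ we have $a_+\to\infty$, hence $L\to\infty$. Lemma \ref{growth} gives $r(-t_0)\ge cL$, so $l$ and $a_+$ are both comparable to $L$. Also $cL\le1/\delta\le|I|\le CL^3$.

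Normalize $u=u_1>0$ as in Section \ref{secev}. For $-l<x<0$,
\[
u=f\sigma+\sum_{k=3,5,\dots}c_k\frac{\sinh\tau_k(x+l)}{\sinh\tau_kl}\,\sigma_k,\qquad\tau_k^2=k^2\pi^2-\mu_1,
\]
and $\sum c_k^2\le CL^{-4}$ by \eqref{uadi}. Green's formula for $u$ and $e^{-\tau_3x}\sigma_3$ on $\Omega\cap\{x>0\}$ gives
\[
c_3\tau_3(1+\coth\tau_3l)=\int_\Gamma e^{-\tau_3x}\sigma_3\,\partial_nu,
\]
where $\Gamma$ consists of the two slanted sides.

On $\Gamma$ we have $\partial_nu\le0$. Also $\sigma_3\ge0$ there for $x\le2/(3\delta)$, and the rest of $\Gamma$ contributes $O(e^{-cL})$. For $1<x<2$ we have $\sigma_3\ge c\delta$ on $\Gamma$, and $|\partial_nu|\ge cL$ by \eqref{pt} and Hopf's lemma. Hence $|c_3|\ge cL^{-2}$.

These constants do not depend on $t_0$, once $\delta$ is small in terms of $t_0$. Since $f'(-t_0)=O(L^{-3})$ by \eqref{close}, we obtain
\[
|u_x(-t_0,\tfrac12)|\ge L^{-2}\bigl(ce^{-\tau_3t_0}-Ce^{-\tau_5t_0}\bigr)-CL^{-3}\ge c'L^{-2}
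\]
for $t_0$ fixed and large. The series also shows that $|u_{xx}|\le C/L$ near $x=-t_0$. Thus $u_x(x,\frac12)\ne0$ for $|x+t_0|\le c''/L$.

The function $u$ is symmetric about $y=\frac12$ and log-concave \cite{BL}, so it attains its maximum on that line. This maximum point is at distance at least $c''/L$ from that of $\psi_1$. Hence (d) is sharp. \qed

\end{document}
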